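\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Ideals and Centers of Non-associative Ore Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nystedt, \"Oinert and Richter described the ideals and the center of a
non-associative differential polynomial ring $R[X;\id_R,\delta]$, for
$\delta$-simple $R$, when $\delta$ is linear over its kernel. We remove this
hypothesis, and the Leibniz rule from their explicit simplicity criterion,
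and we allow any number of commuting additive maps. The center is always a
polynomial ring over a field, and its ideals correspond bijectively to those of
the whole ring. We then treat $S=R[X;\sigma,\delta]$ for an arbitrary
surjective additive map $\sigma$. If $R$ is simple, then the non-zero ideals of
$S$ are the ideals $z(I\cap J)$, where $z\neq0$ is central and $I$ and $J$ run through
two chains. In particular, at most two maximal ideals are not generated by a central
element. The number two is optimal, and surjectivity cannot be dropped. If $R$
is only $\sigma$-$\delta$-simple, then one chain describes the
$\sigma$-invariant ideals. Finally, we construct a simple associative Ore
extension in which $\sigma$ is not injective. This answers a question of
\"Oinert, Richter and Silvestrov.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial rings of Ore \cite{ore} are governed by the rule
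$Xr=\sigma(r)X+\delta(r)$. Nystedt, \"Oinert and Richter \cite{NOR18} observed
that they can be defined without any multiplicative assumptions. Let $R$ be a
non-associative ring, meaning a not necessarily associative ring with $1\neq0$.
Let $\sigma,\delta:R\to R$ be additive maps with $\sigma(1)=1$ and $\delta(1)=0$.
The \emph{non-associative Ore extension} $R[X;\sigma,\delta]$ is the group $R[X]$
with the product
\begin{equation}\label{product}
(aX^m)(bX^n)=\sum_{i=0}^m a\pi_i^m(b)X^{i+n},
\end{equation}
where $\pi_i^m$ is the sum of all words with $i$ letters $\sigma$ and $m-i$
letters $\delta$.

The ideals are best understood when $\sigma=\id_R$. For derivations of
associative rings, Amitsur \cite{amitsur} determined them over simple rings,
and Jordan \cite{jordan} and \"Oinert, Richter and Silvestrov \cite{ORS} gave
simplicity criteria over $\delta$-simple rings. These results were extended as
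follows. Put $T_\delta=T\cap\ker(\delta)$ for $T\subseteq R$, and call $\delta$ a
\emph{kernel derivation} if it is left or right $R_\delta$-linear.

\begin{thm}[Nystedt, \"Oinert and Richter \cite{NOR18}]\label{old}
Let $\delta$ be a kernel derivation and put $D=R[X;\id_R,\delta]$. Then $D$ is
simple if and only if $R$ is $\delta$-simple and $Z(D)$ is a field. If $R$ is
$\delta$-simple, then each non-zero ideal of $D$ has a unique monic central
generator, and $Z(D)=Z(R)_\delta[b]$ for a monic $b$. If, in addition, $\delta$ is a
derivation and $b\neq1$, then $b$ has the form $c+X$ in characteristic zero and
$c+\sum_i b_iX^{p^i}$, with $b_i\in Z(R)_\delta$, in characteristic $p$.
\end{thm}

The same authors \cite{NOR19} later extended the simplicity criterion to
differential monoid rings, and thereby to several commuting maps. This covers
associative results of Voskoglou \cite{voskoglou} and Malm \cite{malm}, but
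linearity over the constants is still assumed. For $\sigma\neq\id_R$, the model is
a theorem of Cauchon \cite{cauchon} (see also \cite{LLLM}): if $R$ is simple and
associative, $\sigma$ is an automorphism and $\delta$ is a $\sigma$-derivation,
then every non-zero ideal is generated by a central element times a power of one
fixed polynomial. A graded simplicity criterion of this type appears in
\cite{ait}. B\"ack and Richter \cite{BR} allow any additive bijection $\sigma$
respecting $1$, but they work with skew Laurent rings, where there is no $\delta$.

The aim of this article is to find out what remains of Theorem~\ref{old} when
the restrictions on $\delta$ and $\sigma$ are lifted. The following notation will
be used. Let $\Gamma$ be a set of additive maps on a ring $T$. A
\emph{$\Gamma$-ideal} is an ideal which is invariant under each member of
$\Gamma$, and $T$ is \emph{$\Gamma$-simple} if $\{0\}$ and $T$ are its only
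$\Gamma$-ideals. We put
\[
Z_\Gamma(T)=\{z\in Z(T)\mid \gamma(az)=\gamma(a)z\ \text{for all }a\in T,\ \gamma\in\Gamma\}.
\]
The article is arranged as follows.

Section~\ref{prelim} contains two general facts, on centers and on chains of
submodules.

In Section~\ref{differential}, we consider any family
$\Delta=(\delta_i)_{i\in\Omega}$ of commuting additive maps $R\to R$ with
$\delta_i(1)=0$. As in \cite{NOR19}, the ring $R[X;\Delta]$ consists of the
polynomials in variables $X_i$, $i\in\Omega$, multiplied by the multi-index rule
\begin{equation}\label{multiproduct}
(aX^\alpha)(bX^\beta)=\sum_{\nu\leq\alpha}\binom{\alpha}{\nu}a\delta^{\alpha-\nu}(b)X^{\nu+\beta}.
\end{equation}
If $R$ is $\Delta$-simple, then $F=Z_\Delta(R)$ is a field. Let $P=\{1\}$ if $F$ has
characteristic zero, and $P=\{1,p,p^2,\ldots\}$ if it has characteristic $p>0$.
We call a polynomial \emph{affine} if it has the form
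\begin{equation}\label{affine}
c+\sum_{i\in\Omega,\,q\in P}a_{iq}X_i^q,\qquad c\in R,\quad a_{iq}\in F\ \text{not all zero}.
\end{equation}

\begin{thm}\label{mainA}
Put $D=R[X;\Delta]$. The following assertions hold, where $R$ is assumed to be
$\Delta$-simple in {\rm(a)}, {\rm(b)} and {\rm(c)}:
\begin{itemize}
\item[(a)] The maps $I\mapsto I\cap Z(D)$ and $\mathfrak a\mapsto D\mathfrak a$ are
mutually inverse bijections between the ideals of $D$ and the ideals of $Z(D)$;
\item[(b)] $Z(D)$ is a polynomial ring over $F$ in a family of algebraically
independent affine polynomials, indexed by a subset of $\Omega$;
\item[(c)] The polynomial \eqref{affine} is central if and only if $c$ lies in the
middle and right nuclei of $R$ and, for all $r\in R$ and $j\in\Omega$,
\[
\delta_j(rc)=\delta_j(r)c\quad\text{and}\quad \sum_{i,q}a_{iq}\delta_i^q(r)=rc-cr;
\]
\item[(d)] $D$ is simple if and only if $R$ is $\Delta$-simple and $Z(D)$ is a
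field, if and only if $R$ is $\Delta$-simple and no affine polynomial satisfies the
conditions in {\rm(c)}.
\end{itemize}
\end{thm}

For a single kernel derivation we have $F=Z(R)_\delta$. So Theorem~\ref{mainA}
contains Theorem~\ref{old}, and shows that neither of its two hypotheses on
$\delta$ is needed once $Z(R)_\delta$ is replaced by $F$.

In Section~\ref{general}, we turn to general $\sigma$. Additive maps on $R$ are
always extended coefficientwise to polynomials.

\begin{thm}\label{mainB}
Let $S=R[X;\sigma,\delta]$ with $\sigma$ surjective, and let $\Gamma$ be a set of
additive maps $R\to R$ such that $R$ is $\Gamma$-simple. With $Z=Z_\Gamma(S)$, the
following assertions hold:
\begin{itemize}
\item[(a)] Each non-zero $\Gamma$-ideal of $S$ equals $Sf$ for a unique monic $f$.
A monic $f$ of degree $n$ occurs if and only if, for all $a,r\in R$ and
$\gamma\in\Gamma$,
\begin{gather*}
r(af)=(ra)f,\qquad (af)r=(a\sigma^n(r))f,\\
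\gamma(af)=\gamma(a)f,\qquad X(af)-(\sigma(a)f)X\in Rf.
\end{gather*}
Thus $S$ is $\Gamma$-simple exactly when there is no such $f$ with $n>0$;
\item[(b)] $Z$ is either the field $F=Z_{\Gamma\cup\{\sigma,\delta\}}(R)$ or a
polynomial ring $F[b]$;
\item[(c)] There are two chains $\mathcal C_1,\mathcal C_2$ of non-zero
$\Gamma$-ideals such that the non-zero $\Gamma$-ideals of $S$ are precisely
\[
z(I\cap J),\qquad 0\neq z\in Z,\quad I\in\mathcal C_1,\quad J\in\mathcal C_2.
\]
At most two maximal $\Gamma$-ideals are not of the form $zS$ with $z\in Z$;
\item[(d)] If $\sigma,\delta\in\Gamma$, then one can take $\mathcal C_2=\{S\}$, and
there is at most one such exception.
\end{itemize}
\end{thm}

For $\Gamma=\emptyset$, this describes all ideals and the center over a simple
ring. For $\Gamma=\{\sigma,\delta\}$, it describes all $\sigma$-invariant ideals over
a $\sigma$-$\delta$-simple ring. Indeed, such ideals are also $\delta$-invariant,
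since $\delta(x)=Xx-\sigma(x)X$ for $x\in S$. When $\sigma=\id_R$, these are all the
ideals.

In Section~\ref{examples}, we show that the second chain, which is absent from
Cauchon's theorem, really occurs. We also show that the case $\Gamma=\emptyset$
fails if $\sigma$ is not surjective, or if $R$ is merely $\sigma$-$\delta$-simple. We
do not obtain a description of all ideals in those two situations.

In Section~\ref{associative}, we show that simplicity of an associative Ore
extension does not even force $\sigma$ to be injective. Whether it does was asked in
\cite[Question 1]{ORS}. Deprez had shown that it does for commutative reduced
coefficients (see \cite[Proposition 4.2]{ORS}).

\begin{thm}\label{mainC}
There are an associative domain $R$, a non-injective unital ring endomorphism
$\sigma$ of $R$ and a $\sigma$-derivation $\delta$ such that $R[X;\sigma,\delta]$ is
simple.
\end{thm}

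\section{Preliminaries on Centers and Chains}\label{prelim}

In this section, we prepare the passage from rings to modules over rings of
operators. For an element $a$ of a non-associative ring $T$, put $\lambda_a(x)=ax$
and $\rho_a(x)=xa$. The middle nucleus $N_m(T)$ and the right nucleus $N_r(T)$
consist of the elements $c$ satisfying $(ac)b=a(cb)$ and $(ab)c=a(bc)$,
respectively, for all $a,b\in T$. The center $Z(T)$ consists of the elements which
commute with all elements and associate with them in every position. The first
result is the standard identification of the center with the centroid.

\begin{prop}\label{centroid}
Let $\Gamma$ be a set of additive maps on $T$. The map $z\mapsto\lambda_z=\rho_z$
identifies $Z_\Gamma(T)$ with the ring of additive maps $T\to T$ that commute with
$\Gamma$ and with all $\lambda_a$ and $\rho_a$. If $T$ is $\Gamma$-simple, then
$Z_\Gamma(T)$ is a field.
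\end{prop}

\begin{proof}
Elements of $Z_\Gamma(T)$ clearly give such maps. Conversely, let $\varphi$ be such a
map and put $z=\varphi(1)$. Then $\varphi(a)=az=za$. The equalities
$\varphi(ab)=a\varphi(b)=\varphi(a)b$ show that $z$ associates in every position. The last
statement is Schur's lemma.
\end{proof}

We use two published results. By \cite{camillo}, the submodule lattice of a module
is distributive if no subquotient is a direct sum of two isomorphic simple modules.
By Dilworth's theorem \cite{dilworth}, a partially ordered set, finite or not, without
three pairwise incomparable elements is a union of two chains. The next proof
follows Dilworth's application of his theorem to distributive lattices.

\begin{prop}\label{chains}
Let $V$ be a module over an associative ring. Let $\E$ be a non-empty family of
submodules of finite colength, closed under finite intersections and under passing
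to larger submodules. Suppose that each member of $\E$ has at most two maximal
submodules in $\E$. Then there are chains $\mathcal C_1,\mathcal C_2\subseteq\E$ with
$\E=\{I\cap J\mid I\in\mathcal C_1,\ J\in\mathcal C_2\}$. If each member has at most
one maximal submodule in $\E$, then $\E$ is a chain.
\end{prop}

\begin{proof}
The last statement follows by induction on the colength. For the first, note that a
direct sum of two isomorphic simple modules has at least three maximal submodules.
Hence $V/E$ has no such subquotient for $E\in\E$, and $\E$ is a distributive lattice.

Call $Q\in\E\setminus\{V\}$ irreducible if it is not the intersection of two larger
submodules. Then there is a least submodule $Q^*\supsetneq Q$. By distributivity,
$I\cap J\subseteq Q$ implies $I\subseteq Q$ or $J\subseteq Q$, for $I,J\in\E$. Suppose that
$Q_1,Q_2,Q_3$ are irreducible and pairwise incomparable, and put
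$I=Q_1^*\cap Q_2^*\cap Q_3^*$. No $Q_j^*$ lies in any $Q_i$, so $I\not\subseteq Q_i$.
Thus $I/(I\cap Q_i)\cong Q_i^*/Q_i$ is simple. Moreover, $I\cap Q_j\not\subseteq Q_i$ for
$j\neq i$. So $I$ has three maximal submodules in $\E$, a contradiction.

The irreducibles therefore form a union of two chains, to each of which we add $V$.
Every member of $\E$ is a finite intersection of irreducibles, and the result follows.
\end{proof}

\section{Differential Polynomial Rings}\label{differential}

In this section, we prove Theorem~\ref{mainA}. Throughout, $D=R[X;\Delta]$ and
$F=Z_\Delta(R)$. Fix a well-order on $\Omega$, and compare two multi-indices at the
largest position where they differ. This gives a well-order $\preceq$ which respects
addition and refines the componentwise order $\leq$. Degrees and leading terms refer
to $\preceq$.

Let $t_i=\rho_{X_i}$, which raises the exponent of $X_i$ by one. From
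\eqref{multiproduct} we read off
\begin{equation}\label{opsD}
\lambda_{aX^\alpha}=\lambda_a(t+\delta)^\alpha,\qquad \rho_{aX^\alpha}=t^\alpha\rho_a,\qquad
\rho_rt_i=t_i\rho_r+\rho_{\delta_i(r)}.
\end{equation}
Let $A$ be the ring of operators on $D$ generated by $\lambda_r$ and $\rho_r$, for $r\in R$,
and by the maps $\delta_i=\lambda_{X_i}-\rho_{X_i}$. Every ideal of $D$ is an $A$-submodule.
So is $R$, and $\End_A(R)=F$. For each $\alpha$, the polynomials of degree $\preceq\alpha$
form an $A$-module, on which the coefficient of $X^\alpha$ is an $A$-linear map to $R$.

\begin{prop}\label{homs}
The map $\psi\mapsto\psi(1)$ is a bijection $\Hom_A(R,D)\to Z(D)$, whose inverse sends $z$
to $r\mapsto rz$. In particular, $Z(D)\cap R=F$, and every $A$-endomorphism of $D$
maps $Z(D)$ into itself.
\end{prop}

\begin{proof}
If $z$ is central, then $r\mapsto rz$ is $A$-linear. Conversely, take
$\psi\in\Hom_A(R,D)$ and extend it by $\psi(t^\alpha r)=t^\alpha\psi(r)$. The extension
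commutes with $t_i$, $\delta_i$ and $\lambda_r$. By the last formula in \eqref{opsD} and
induction on $|\alpha|$, it commutes with every $\rho_r$. By \eqref{opsD}, it then commutes
with all multiplications of $D$, and Proposition~\ref{centroid} applies.
\end{proof}

\begin{prop}\label{essential}
If $R$ is $\Delta$-simple, then every non-zero $A$-submodule $M$ of $D$ contains a
non-zero central element.
\end{prop}

\begin{proof}
Let $\alpha$ be the least degree in $M\setminus\{0\}$. The coefficient of $X^\alpha$ embeds
the module of elements of $M$ of degree $\preceq\alpha$ in the simple $A$-module $R$. This
embedding is onto. Apply Proposition~\ref{homs} to its inverse.
\end{proof}

\begin{prop}\label{hasse}
The additive maps $\partial_\mu(aX^\alpha)=\binom{\alpha}{\mu}aX^{\alpha-\mu}$ preserve $Z(D)$.
\end{prop}

\begin{proof}
They clearly commute with $\lambda_r$ and $\delta_i$. They commute with $\rho_r$ by
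\eqref{multiproduct} and the identity
$\binom{\alpha}{\nu}\binom{\nu}{\mu}=\binom{\alpha}{\mu}\binom{\alpha-\mu}{\nu-\mu}$. Now use
Proposition~\ref{homs}.
\end{proof}

\subsection*{Proof of Theorem \ref{mainA}}

We begin with (b), since the other parts depend on its proof.

\subsubsection*{Proof of {\rm (b)}}
Let $\Omega_0$ be the set of those $i$ for which some central affine polynomial has a power
of $X_i$ as its leading monomial. For $i\in\Omega_0$, choose such a polynomial $b_i$ with
least possible exponent $n_i$. Since $F$ is a field, we may take $b_i$ monic. Let $U$ be
the sum of the groups $RX^\alpha$ with $\alpha_i<n_i$ for all $i\in\Omega_0$. It is stable
under $A$ and all $\partial_\mu$, and it contains no central affine polynomial.

For a multi-index $\beta$ on $\Omega_0$, the element $(aX^\alpha)b^\beta$ has leading term
$aX^\alpha\prod_i X_i^{n_i\beta_i}$. By division of the exponents with remainder and induction
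on the degree, each $x\in D$ is therefore uniquely a finite sum
\begin{equation}\label{expansion}
x=\sum_\beta u_\beta b^\beta,\qquad u_\beta\in U.
\end{equation}
The maps $x\mapsto u_\beta$ are $A$-linear, because $b^\beta$ is central. By
Proposition~\ref{homs}, they preserve $Z(D)$. Hence (b) follows from the claim that
$U\cap Z(D)=F$.

Suppose that the claim is false, and take $z=\sum z_\alpha X^\alpha$ of least degree in
$(U\cap Z(D))\setminus R$. For $\mu\neq0$, the element $\partial_\mu z$ lies in $U\cap Z(D)$ and has
smaller degree, so it belongs to $F$. Thus $z_\mu\in F$, and
$\binom{\alpha}{\mu}z_\alpha=0$ for $\alpha\neq\mu$. Let $\alpha\neq0$ satisfy $z_\alpha\neq0$. Then
$\alpha$ has only one non-zero entry, since otherwise retaining one entry gives a
$\mu\neq0,\alpha$ with $\binom{\alpha}{\mu}=1$. That entry $q$ satisfies $\binom{q}{k}=0$ in $F$ for
$0<k<q$. By Lucas' theorem, $q\in P$. So $z$ is affine, a contradiction.

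\subsubsection*{Proof of {\rm (a)}}
By \eqref{expansion} and (b), multiplication gives a bijection $U\otimes_FZ(D)\to D$. For an
$F$-subspace $W$ of $Z(D)$, the image $UW$ of $U\otimes_F W$ is an $A$-submodule with
$UW\cap Z(D)=W$. In particular, an ideal $\mathfrak a$ of $Z(D)$ gives the ideal
$D\mathfrak a=U\mathfrak a$ of $D$, and $D\mathfrak a\cap Z(D)=\mathfrak a$.

Now let $I$ be an ideal of $D$. Put $\mathfrak a=I\cap Z(D)$ and choose $W$ with
$Z(D)=\mathfrak a\oplus W$. Then $I=D\mathfrak a\oplus(I\cap UW)$. The second summand meets $Z(D)$ in
$\mathfrak a\cap W=\{0\}$, so it vanishes by Proposition~\ref{essential}.

\subsubsection*{Proof of {\rm (c)}}
Let $b$ be the polynomial \eqref{affine} and put $\theta=\sum a_{iq}\delta_i^q$. By
Proposition~\ref{homs}, we must decide when $r\mapsto rb$ is $A$-linear. It commutes with
all left multiplications exactly when $c\in N_r(R)$. It commutes with $\delta_j$ exactly when
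$\delta_j(rc)=\delta_j(r)c$ for all $r$. Since $(t_i+\delta_i)^q=t_i^q+\delta_i^q$ for $q\in P$, it
commutes with all right multiplications exactly when
\[
(rc)r'+r\theta(r')=(rr')c,\qquad r,r'\in R.
\]
For $r=1$, this says $\theta(r')=r'c-cr'$. Given this and $c\in N_r(R)$, the general case
says $c\in N_m(R)$.

\subsubsection*{Proof of {\rm (d)}}
The polynomials with coefficients in a given $\Delta$-ideal of $R$ form an ideal of $D$. So
simplicity of $D$ forces $R$ to be $\Delta$-simple. If $R$ is $\Delta$-simple, then by (a) the ring
$D$ is simple if and only if $Z(D)$ is a field. By the proof of (b), this means that
$\Omega_0=\emptyset$, that is, no affine polynomial is central. \qed

\begin{rem}
The use of elements of least degree and of derivatives of central polynomials goes
back to Amitsur \cite{amitsur}, and both appear in \cite{NOR18}. We claim no novelty for
Theorem~\ref{mainA} in the case of derivations of associative rings; see also
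\cite{passman}. The linearity hypothesis disappears because the maps $\delta_i$ belong to
$A$. Central elements of least degree are thus produced together with the linearity
that they need.
\end{rem}

\section{Ideal Structure for Surjective $\sigma$}\label{general}

In this section, we prove Theorem~\ref{mainB}, whose hypotheses and notation remain in
force throughout. Put $t=\rho_X$ and $s=\lambda_X=t\sigma+\delta$. The operator $t$ raises
exponents by one, and commutes with $s$ and with all coefficientwise maps. From
\eqref{product} we get
\begin{equation}\label{opsS}
\lambda_{aX^m}=\lambda_as^m,\qquad\rho_{aX^m}=t^m\rho_a,\qquad
\rho_rt=t\rho_{\sigma(r)}+\rho_{\delta(r)}.
\end{equation}
We use three rings of operators on $S$. The ring $A$ is generated by $\Gamma$ and all
$\lambda_r,\rho_r$ with $r\in R$. The ring $B$ is generated by $A$ and $t$, and $\widehat B$ is generated by $B$
and $s$. The $\Gamma$-ideals are the $\widehat B$-submodules, and $Z=\End_{\widehat B}(S)$ by
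Proposition~\ref{centroid}.

Let $S_n$ be the $A$-module of polynomials of degree at most $n$, with $S_{-1}=\{0\}$. We
identify $V_n=S_n/S_{n-1}$ with $R$. Then $\lambda_r$ and $\Gamma$ act as usual, while $\rho_r$ acts
by $a\mapsto a\sigma^n(r)$. Since $\sigma$ is surjective, $V_n$ is simple. By
Proposition~\ref{centroid}, its endomorphisms are the maps $\lambda_a$ with $a\in Z_\Gamma(R)$.

For a non-zero $B$-submodule $M$ of $S$, let $d(M)$ be the least degree of a non-zero
element, and put $M^\circ=M\cap S_{d(M)}$.

\begin{prop}\label{basic}
Let $M$ be a non-zero $B$-submodule of $S$ and put $n=d(M)$.
\begin{itemize}
\item[(a)] We have $M^\circ=Rf\cong V_n$ for a monic $f$ of degree $n$. Moreover,
$M=\bigoplus_jt^jM^\circ$ and $S=M\oplus S_{n-1}$.
\item[(b)] Every $A$-linear map $M^\circ\to S$ extends uniquely to a $B$-linear map $M\to S$.
\item[(c)] If $\psi:M\to S$ is non-zero and $B$-linear, then there is an integer $\deg\psi$
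with $\deg\psi(x)=\deg x+\deg\psi$ for all $x\neq0$. In particular, $\psi$ is injective. It
acts on leading coefficients by an isomorphism $V_n\to V_{n+\deg\psi}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The natural map $M^\circ\to V_n$ is injective and non-zero, hence bijective. Let $f$
correspond to $1$. Then $af$ corresponds to $a$, and the decompositions follow by
subtracting leading terms.

(b) Put $\psi(t^jx)=t^j\psi(x)$ for $x\in M^\circ$. This map commutes with $t$, $\Gamma$ and
$\lambda_r$. It commutes with every $\rho_r$ by \eqref{opsS} and induction on $j$.

(c) The $A$-module $\psi(M^\circ)$ is simple, so its intersection with each $S_k$ is zero or
everything. Its non-zero elements therefore have a common degree $k$, and it maps
isomorphically onto $V_k$. Now use (a), with $\deg\psi=k-n$.
\end{proof}

The zero map is given degree $-\infty$. We need two forms of the division algorithm.
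Division is also the main tool in the associative theory \cite{cauchon,LLLM}. Here the
difficulty is that a remainder need not commute with $s$.

\begin{prop}\label{remainder}
Let $M$ and $N$ be non-zero $B$-submodules of $S$. There is a $B$-linear map $\psi:M\to S$ with
\[
\psi(M^\circ)\subseteq S_{d(N)-1}\quad\text{and}\quad x-\psi(x)\in N\ \text{ for all }x\in M.
\]
If $M$ and $N$ are $\Gamma$-ideals which are isomorphic as $B$-modules, then $\psi$ commutes
with $s$.
\end{prop}

\begin{proof}
Put $m=d(M)$ and $n=d(N)$. Project $M^\circ$ to $S_{n-1}$ along $N$, and extend by
Proposition~\ref{basic}(b). The resulting map has the displayed properties.

For the last statement we may assume that $\psi\neq0$. Put $k=m+\deg\psi$, so that $k<n$.
The map $\chi=s\psi-\psi s$ commutes with $t$. Its values lie in $N$, because
\[
\chi(x)=(sx-\psi(sx))-s(x-\psi(x)).
\]
It suffices to show that $\deg\chi(x)<n$ for $x\in M^\circ$, since then $\chi(x)=0$. We have
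$\deg\chi(x)\leq k+1$, so only the case $k=n-1$ remains. Let $\beta:V_m\to V_{n-1}$ be the
isomorphism induced by $\psi$. If $x$ has leading coefficient $a$, then the coefficient of
$X^n$ in $\chi(x)$ is $(\sigma\beta-\beta\sigma)(a)$. We show that $\sigma\beta=\beta\sigma$.

Since $M\cong N$, we have $V_n\cong V_m\cong V_{n-1}$. Let $\theta:V_n\to V_{n-1}$ be an
isomorphism, viewed as a bijection of $R$. It commutes with $\Gamma$ and with left
multiplications. By surjectivity of $\sigma^{n-1}$, it satisfies
\[
\theta(a\sigma(r))=\theta(a)r,\qquad a,r\in R.
\]
Hence $\theta$ is an isomorphism $V_{j+1}\to V_j$ for every $j\geq0$, and
$\theta\sigma=\lambda_{\theta(1)}$. Now $\theta^{k-m}\beta$ is an endomorphism of $V_m$, so
$\beta=\theta^{m-k}\lambda_a$ for some $a\in R$. It follows that $\beta$ commutes with $\theta$. It also
commutes with $\lambda_{\theta(1)}$, and therefore with $\sigma=\theta^{-1}\lambda_{\theta(1)}$.
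\end{proof}

Put $C=\End_B(S)$, and let $H$ be the ring of all additive maps $R\to R$. The polynomial
ring $H[t]$ acts faithfully on $S$. It consists of the additive maps which commute with $t$
and send $R$ into some $S_k$. In particular, it contains $s$ and $C$. If $f$ is monic of
degree $n$, then a comparison of leading terms shows that
\begin{equation}\label{nolower}
e\in H[t]\ \text{ and }\ e(Rf)\subseteq S_{n-1}\quad\Longrightarrow\quad e=0.
\end{equation}

\begin{prop}\label{dual}
Let $M$ be a non-zero $B$-submodule of $S$, and let $\varphi,\psi:M\to S$ be $B$-linear with
$\psi\neq0$. Then there is $q\in C$ with $\deg(\varphi-q\psi)<\deg\psi$.
\end{prop}

\begin{proof}
Replacing $M$ by $\psi(M)$ and $\varphi$ by $\varphi\psi^{-1}$, we may assume that $\psi$ is the
inclusion. Write $M^\circ=Rf$ with $f$ monic of degree $n$. The map $\mu(t^ja)=t^j(af)$ is a
bijection $S\to M$, and it is a monic element of degree $n$ in $H[t]$. Division in $H[t]$ gives
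$\varphi\mu=q\mu+h$, where $h$ has degree less than $n$. Thus $\varphi-q$ lowers the degree of every
non-zero element of $M$. It remains to show that $q\in C$.

Every $g\in A$ commutes with $\varphi$ and does not raise degrees. Hence
\begin{equation}\label{lower}
(gq-qg)(Rf)\subseteq S_{n-1}.
\end{equation}
If $g=\lambda_r$ or $g\in\Gamma$, then $gq-qg\in H[t]$, so it vanishes by \eqref{nolower}.

Next put $e_r=\rho_rq-q\rho_r$. By \eqref{opsS}, we have $e_rt=te_{\sigma(r)}+e_{\delta(r)}$. So it
is enough to prove that $e_r(a)=0$ for all $r,a\in R$. Suppose not. The degrees of these
elements are bounded by the degree of $q$; let $k\geq0$ be the largest. Induction on $j$ gives
\[
e_r(t^ja)\equiv t^je_{\sigma^j(r)}(a)\pmod{S_{j+k-1}}.
\]
Therefore $e_r(af)\equiv t^ne_{\sigma^n(r)}(a)$ modulo $S_{n+k-1}$. Since $\sigma^n$ is
surjective, some $e_r(af)$ has degree $n+k$. This contradicts \eqref{lower}.
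\end{proof}

\begin{prop}\label{extend}
Every $\widehat B$-endomorphism $\varphi$ of a non-zero $\Gamma$-ideal $I$ is multiplication by an
element of $Z$.
\end{prop}

\begin{proof}
First we show that $C$ is commutative. An element of $C$ of degree zero restricts to an
endomorphism of $V_0$, so it equals some $\lambda_a$. It thus lies in $B$ and commutes with all of
$C$. If $C$ has elements of positive degree, choose one of least positive degree. By
Proposition~\ref{dual} and induction on the degree, it generates $C$ together with the
elements of degree zero. In both cases $C$ is commutative.

The degrees of the non-zero $B$-linear maps $I\to S$ are at least $-d(I)$. Let $\psi$ be one of
least degree. By Proposition~\ref{dual}, every $B$-linear map $I\to S$ lies in $C\psi$. So there
are $c,q\in C$ such that the inclusion is $\iota=c\psi$, and $\psi\varphi=q\psi$. Then
\[
\iota\varphi=c\psi\varphi=cq\psi=qc\psi=q\iota,
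\]
so $q$ extends $\varphi$. The operator $sq-qs\in H[t]$ vanishes on $I$, and hence is zero by
\eqref{nolower}. Thus $q\in\End_{\widehat B}(S)=Z$.
\end{proof}

\begin{prop}\label{local}
Let $I$ be a non-zero $\Gamma$-ideal. There are $B$-submodules $N_1,N_2\subsetneq I$ such that every
$\Gamma$-ideal $J\subseteq I$ lies in $N_1$, lies in $N_2$, or equals $zI$ for some $z\in Z$. If
$\sigma,\delta\in\Gamma$, then one can take $N_2=\{0\}$.
\end{prop}

\begin{proof}
We may assume that $I$ has a proper non-zero $B$-submodule. Let $N_1$ be one with $d(N_1)$
minimal. Among the $\Gamma$-ideals properly contained in $I$ and $B$-isomorphic to $I$, let $N_2$
have $d(N_2)$ minimal. If there are none, put $N_2=\{0\}$.

Let $J\subsetneq I$ be a $\Gamma$-ideal with $J\not\subseteq N_1$. Apply Proposition~\ref{remainder} to $J$
and $N_1$. The resulting map $\psi$ is non-zero, $\psi(J)\subseteq I$ and $d(\psi(J))<d(N_1)$. By
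minimality, $\psi(J)=I$. So $J\cong I$ as $B$-modules. If $\sigma,\delta\in\Gamma$, then $s\in B$, and
Proposition~\ref{extend} applied to $\psi^{-1}$ already gives $J=zI$.

In general, we now know that $N_2\neq\{0\}$ and $J\cong N_2$ as $B$-modules. Suppose that
$J\not\subseteq N_2$. Proposition~\ref{remainder}, applied to $J$ and $N_2$, gives a non-zero map
$\psi':J\to I$ which commutes with $s$. Its image is a $\Gamma$-ideal which is $B$-isomorphic to $I$,
and $d(\psi'(J))<d(N_2)$. Hence $\psi'(J)=I$. Proposition~\ref{extend}, applied to the inverse of
$\psi'$, gives $J=zI$.
\end{proof}

\subsection*{Proof of Theorem \ref{mainB}}

\subsubsection*{Proof of {\rm (a)}}
Let $I$ be a non-zero $\Gamma$-ideal and write $I^\circ=Rf$ with $f$ monic of degree $n$. The element
$(aX^j)f$ has leading term $aX^{j+n}$. Subtracting leading terms gives $I=Sf$. If also $I=Sg$ with
$g$ monic, then $\deg g=n$, so $f-g\in I\cap S_{n-1}=\{0\}$. The three identities say that $Rf$ is
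an $A$-submodule, and the fourth condition holds because $I\cap S_n=Rf$.

Conversely, suppose that $f$ satisfies the four conditions. By \eqref{opsS}, the group
$\sum_jt^j(Rf)$ is a $B$-submodule, and by the fourth condition it is stable under $s$. It is thus a
$\Gamma$-ideal in which $f$ has least degree, so it equals $Sf$.

\subsubsection*{Proof of {\rm (b)}}
By \eqref{opsS} and Proposition~\ref{centroid}, we have $Z\cap R=F$, and this is a field. By
Proposition~\ref{basic}(c), multiplication by a non-zero $z\in Z$ raises degrees by $\deg z$. It is
a $\widehat B$-isomorphism $S\to zS$, and $z\in(zS)^\circ$.

Suppose that $Z\neq F$, and take $b\in Z$ of least positive degree. Its powers are linearly
independent over $F$. Let $w\in Z$ have positive degree, and apply Proposition~\ref{remainder} to
$wS$ and $bS$. The map $x\mapsto\psi(wx)$ is $\widehat B$-linear, so $h=\psi(w)$ lies in $Z$. Since
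$\deg h<\deg b$, we get $h\in F$. Multiplication by $w-h$ maps $S$ into $bS$. Composing it with the
inverse of $S\to bS$, we get $q\in Z$ with $w=bq+h$. As $\deg q<\deg w$, induction gives $w\in F[b]$.

\subsubsection*{Proofs of {\rm (c)} and {\rm (d)}}
For a non-zero $\Gamma$-ideal $I$, the $A$-module $S/I$ has length $d(I)$. So its length $\ell(I)$ over
$\widehat B$ is finite. Since $S$ has infinite length over $A$, two non-zero $\Gamma$-ideals have
non-zero intersection. For $0\neq z\in Z$, the isomorphism $S\to zS$ gives
\begin{equation}\label{length}
\ell(zI)=\ell(zS)+\ell(I).
\end{equation}

Let $\E$ be the family of non-zero $\Gamma$-ideals which lie in no maximal $\Gamma$-ideal of the form
$zS$, $z\in Z$. It contains $S$ and is closed under passing to larger $\Gamma$-ideals. It is also
closed under intersections. Indeed, if $I+Q=J+Q=S$ for an ideal $Q$, then multiplying two
expressions for $1$ gives $(I\cap J)+Q=S$.

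If $I\subseteq zS$ with $zS$ maximal, then $I=zI'$ for a $\Gamma$-ideal $I'$, and $\ell(I')<\ell(I)$ by
\eqref{length}. By induction, every non-zero $\Gamma$-ideal is $zI$ for some $0\neq z\in Z$ and $I\in\E$.

Take $I\in\E$, and let $J\in\E$ be a maximal $\widehat B$-submodule of $I$. If $J=zI$, then
\eqref{length} gives $\ell(zS)=1$, contrary to $J\in\E$. So $J$ lies in one of the modules $N_1,N_2$ of
Proposition~\ref{local}. Two different maximal submodules add up to $I$, so each $N_j$ contains at
most one of them. Hence there are at most two such $J$, and at most one if $\sigma,\delta\in\Gamma$.
Proposition~\ref{chains} now supplies the chains. A maximal $\Gamma$-ideal which is not of the form
$zS$ belongs to $\E$, so the case $I=S$ gives the bounds on the exceptions. \qed

\section{Examples}\label{examples}

In this section, we show that the main theorems cannot be simplified in the obvious ways. The first
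example explains the change of base field in Theorem~\ref{mainA}.

\begin{exmp}
Let $R=\Q(y)$, and let $\delta$ be any $\Q$-linear map with kernel $\Q+\Q y$. Then $Z(R)_\delta$ is not a
ring, so $\delta$ is not a kernel derivation and the formula for the center in Theorem~\ref{old}
fails. By Theorem~\ref{mainA}, the ring $R[X;\id_R,\delta]$ is simple with center $F=\Q$.
\end{exmp}

In the remaining examples, Theorem~\ref{mainB} is tested with $\Gamma=\emptyset$. If a central
polynomial $z$ has degree $n$ and leading coefficient $v$, then the equalities $zr=rz$ and
$X(rz)=(Xr)z$ give
\begin{equation}\label{leading}
v\sigma^n(r)=rv,\qquad\sigma(rv)=\sigma(r)v,\qquad r\in R.
\end{equation}

\begin{exmp}[Two chains are needed]
Let $R=M_2(\C)$, $u=\operatorname{diag}(1,i)$ and
\[
\sigma\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a&-ib\\b+ic&d\end{pmatrix},\qquad
\delta\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}0&0\\-b&0\end{pmatrix}.
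\]
Then $\sigma$ is bijective, and a direct calculation gives
\[
\delta(r)=ur-\sigma(r)u,\qquad\sigma\delta+\delta\sigma=\delta^2=0,\qquad\sigma^2(r)=u^2ru^{-2}.
\]
Define $\varepsilon:S\to R$ additively by $\varepsilon(aX^m)=au^m$. The first identity gives
$\varepsilon(Xx)=u\varepsilon(x)$, so $\varepsilon$ is a ring homomorphism by \eqref{opsS}. Its kernel $Q_1$ is a
maximal ideal containing $X-u$. The second identity gives $s^2=t^2\sigma^2$, so $SX^2$ is a proper ideal.
Let $Q_2$ be a maximal ideal containing it. Since $\varepsilon(X^2)\neq0$, we have $Q_1\neq Q_2$.

A central generator of $Q_1$ or $Q_2$ would have degree $n\in\{1,2\}$. By \eqref{leading}, its leading
coefficient satisfies $vR=Rv$ and is therefore invertible. If $n=1$, then $\sigma$ is an inner
automorphism, although $\sigma(e_{12})^2\neq0$. If $n=2$, then $v$ is a scalar multiple of $u^{-2}$. But
\[
\sigma(e_{12}u^{-2})=ie_{12}-e_{21}\neq ie_{12}+e_{21}=\sigma(e_{12})u^{-2},
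\]
contrary to \eqref{leading}. So exactly two maximal ideals have no central generator. A single chain
would have to contain both, which is impossible.
\end{exmp}

\begin{exmp}[Surjectivity is needed]
Let $R=\C$, $\sigma=\operatorname{Re}$ and $\delta=0$. By \eqref{leading}, all central elements are
constants. Every non-zero ideal of $S$ is an ideal of the ordinary ring $\C[X]$ and has finite
codimension, so every chain of ideals is countable. Hence only countably many ideals can have the
form in Theorem~\ref{mainB}(c). On the other hand, $s=t\operatorname{Re}$, and $\rho_r$ acts on $SX$ as the
scalar $\operatorname{Re}(r)$. So $X(X-a)\C[X]$ is an ideal of $S$ for every real $a$.
\end{exmp}

\begin{exmp}[$\sigma$-$\delta$-simplicity is not enough]
Let $R$ be Sweedler's four-dimensional associative $\Q$-algebra, generated by $g$ and $e$ with
$g^2=1$, $e^2=0$ and $ge=-eg$. The assignments
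\[
\sigma(g)=-g,\qquad\sigma(e)=e,\qquad\delta(g)=0,\qquad\delta(e)=g
\]
respect the relations, and define an automorphism and a $\sigma$-derivation. A non-zero ideal contains
some $(a+bg)e\neq0$ with $a,b\in\Q$. If it is invariant under $\sigma$ and $\delta$, then it contains $e$,
and hence the unit $g$. Thus $R$ is $\sigma$-$\delta$-simple. From $Xg=-gX$ and $Xe=eX+g$ one checks that
$z=2eX+g$ commutes with $g$, $e$ and $X$, and that $z^2=1$. So $Z(S)$ is not even a domain.
\end{exmp}

\section{Associative Coefficients}\label{associative}

In this section, we prove Theorem~\ref{mainC}. All rings in it are associative.

Let $T$ be the Weyl algebra over $\Q$ on the pairs $p_i,q_i$, $i\geq1$. It is the union of the usual Weyl
algebras, and hence a simple domain. Let $\tau$ be the injective endomorphism which raises every
index by one, and put $c=q_1$.

\begin{prop}\label{weyl}
The following assertions hold:
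\begin{itemize}
\item[(a)] $c$ commutes with $\tau(T)$, and $Tc\cap\tau(T)=\{0\}$;
\item[(b)] If $i\geq1$ and $w\in T$ satisfy $\tau^i(a)w=wa$ for all $a\in T$, then $w=0$.
\end{itemize}
\end{prop}

\begin{proof}
We have $T=W\otimes_\Q\tau(T)$, where $W$ is generated by $p_1$ and $q_1$. Since $1\notin Wq_1$, (a) follows.
For (b), take $a=q_m$ with $m$ so large that $q_m$ commutes with $w$. Then $(q_{m+i}-q_m)w=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{mainC}}
Let $R=\bigoplus_{i\geq0}Y^iT$ be the skew polynomial ring with $aY=Y\tau(a)$ for $a\in T$. It is a domain,
and $YR$ is an ideal with quotient $T$. Define
\[
\sigma(a+Yr)=\tau(a),\qquad\delta(a+Yr)=cr,\qquad a\in T,\ r\in R.
\]
Then $\sigma$ is a unital ring endomorphism with kernel $YR\neq\{0\}$. We check that
$\delta(xy)=\sigma(x)\delta(y)+\delta(x)y$. For $x=Yr$, both sides equal $cry$. For $x,y\in T$, both vanish. For
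$x\in T$ and $y=Yr$, they equal $c\tau(x)r$ and $\tau(x)cr$, which agree by Proposition~\ref{weyl}(a). So
$S=R[X;\sigma,\delta]$ is an associative Ore extension, in which $XY=c$ and $Xa=\tau(a)X$ for $a\in T$.

Let $I$ be a non-zero ideal of $S$. First we show that $I\cap R\neq\{0\}$. Take a non-zero
$x=\sum_{j=0}^nr_jX^j\in I$ of least degree $n$, and suppose that $n\geq1$. The element
\[
xY=r_0Y+\sum_{j=1}^nr_j\tau^{j-1}(c)X^{j-1}
\]
lies in $I$ and has smaller degree, so it is zero. If $n\geq2$, then $r_n\tau^{n-1}(c)=0$. If $n=1$, then
$r_1c=-r_0Y$ lies in both $\bigoplus_iY^iTc$ and $\bigoplus_iY^i\tau(T)$, so $r_1c=0$ by
Proposition~\ref{weyl}(a). In both cases $r_n=0$, a contradiction.

Let $m$ be the least $Y$-degree of a non-zero element of $I\cap R$, and let $L$ be the set of elements of
$I\cap R$ of $Y$-degree at most $m$. A non-zero element of $L$ has a non-zero constant term. Indeed, if it
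were $Yr$, then $X(Yr)=cr$ would be a non-zero element of $I\cap R$ of smaller $Y$-degree. The constant
terms of the elements of $L$ thus form a non-zero ideal of $T$. By simplicity of $T$, there is an element
$h=1+\sum_{i=1}^mY^iw_i$ in $L$. For $a\in T$, the element
\[
ah-ha=\sum_{i=1}^mY^i\bigl(\tau^i(a)w_i-w_ia\bigr)
\]
lies in $L$ and has constant term zero, so it vanishes. By Proposition~\ref{weyl}(b), all $w_i$ are zero.
Hence $1=h\in I$, and $S$ is simple. \qed

\begin{thebibliography}{99}

\bibitem{ait} Y. Ait Mohamed, Group-graded Ore extensions and graded simplicity,
arXiv:2609.38131 (2026).

\bibitem{amitsur} S. A. Amitsur, Derivations in simple rings,
Proc. London Math. Soc. (3) \textbf{7} (1957), 87--112.

\bibitem{BR} P. B\"ack and J. Richter, Simplicity of non-associative skew Laurent polynomial rings,
arXiv:2207.07994.

\bibitem{camillo} V. Camillo, Distributive modules, J. Algebra \textbf{36} (1975), 16--25.

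\bibitem{cauchon} G. Cauchon, Id\'eaux bilat\`eres et centre des anneaux de polyn\^omes de Ore sur les
anneaux quasi-simples, S\'eminaire d'Alg\`ebre Paul Dubreil, Lecture Notes in Math. \textbf{740},
Springer, 1979.

\bibitem{dilworth} R. P. Dilworth, A decomposition theorem for partially ordered sets,
Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem{jordan} D. A. Jordan, Ore extensions and Jacobson rings, Ph.D. thesis, University of Leeds, 1975.

\bibitem{LLLM} T. Y. Lam, K. H. Leung, A. Leroy and J. Matczuk, Invariant and semi-invariant polynomials
in skew polynomial rings, Israel Math. Conf. Proc. \textbf{1} (1989), 247--261.

\bibitem{malm} D. R. Malm, Simplicity of partial and Schmidt differential operator rings,
Pacific J. Math. \textbf{132} (1988), 85--112.

\bibitem{NOR18} P. Nystedt, J. \"Oinert and J. Richter, Non-associative Ore extensions,
Israel J. Math. \textbf{224} (2018), 263--292; arXiv:1509.01436.

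\bibitem{NOR19} P. Nystedt, J. \"Oinert and J. Richter, Simplicity of Ore monoid rings,
J. Algebra \textbf{530} (2019), 69--85; arXiv:1705.02778.

\bibitem{ORS} J. \"Oinert, J. Richter and S. D. Silvestrov, Maximal commutative subrings and simplicity of
Ore extensions, J. Algebra Appl. \textbf{12} (2013), 1250192; arXiv:1111.1292.

\bibitem{ore} O. Ore, Theory of non-commutative polynomials, Ann. of Math. (2) \textbf{34} (1933), 480--508.

\bibitem{passman} D. S. Passman, Prime ideals in enveloping rings,
Trans. Amer. Math. Soc. \textbf{302} (1987), 535--560.

\bibitem{voskoglou} M. G. Voskoglou, Simple skew polynomial rings,
Publ. Inst. Math. (Beograd) \textbf{37(51)} (1985), 37--41.

\end{thebibliography}

\end{document}
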